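\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ulim}{\lim\nolimits_{\omega}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A formula for limits of metrics of Sasaki-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sol\'orzano proved that vector bundles of bounded rank with metrics of Sasaki-type subconverge in the pointed Gromov-Hausdorff sense whenever their bases converge. Their projections, zero sections, norms, scalar multiplications and fibers converge with them, and every limit fiber is homeomorphic to $\R^k/G$ for a closed subgroup $G$ of $O(k)$.

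A short proof is given here. Each path in the base is recorded by its length and the matrix of its parallel translation, and the limit is taken of these pairs. The limit space is then a quotient of $X\times\R^k$, where $X$ is the limit of the bases, and its distance is given by the same formula as a distance of Sasaki-type. All the assertions follow from that formula, as do the basic properties of parallel translation in the limit.
\end{abstract}

\maketitle

\section*{Introduction}

A metric connection on a Euclidean vector bundle over a Riemannian manifold determines a Riemannian metric on the total space. The construction goes back to Sasaki \cite{Sas}, who treated tangent bundles. Sol\'orzano \cite{Sol} described what happens to these metrics when the bases converge in the sense of Gromov \cite{Gro}, with no bound on any curvature. The phenomenon he found is that short loops may have large holonomy, so that distinct vectors of one fiber merge in the limit. It has since been used in the study of frame bundles by Si and Xu \cite{SX}, and by Qian and Tuschmann \cite{QT}.

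His main result has three parts, lettered below as in \cite{Sol}. Manifolds are complete and connected, and limits of manifolds are proper metric spaces. A \emph{bundle} is a Euclidean vector bundle with a metric connection. It carries its metric of Sasaki-type and is pointed at the zero vector over the base point. The projection, zero section and norm of a bundle $E_i$ over $X_i$ are written $\pi_i$, $\varsigma_i$ and $\mu_i$.

\begin{thma}[Theorem \ref{main}]
The bundles of rank at most $k$ over a precompact family of pointed Riemannian manifolds form a precompact family for pointed Gromov-Hausdorff convergence.
\end{thma}

\begin{thmb}[Theorem \ref{main} and Proposition \ref{given}]
Suppose that pointed manifolds $X_i$ converge to $X$, and that bundles $E_i$ over them converge to $E$. Along a subsequence the following hold.
\begin{enumerate}
\item The $\pi_i$ converge to a submetry $\pi:E\to X$ whose fibers are equidistant.
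\item The $\varsigma_i$ converge to an isometric embedding $\varsigma:X\to E$, and $\pi\varsigma=\mathrm{id}_X$.
\item The $\mu_i$ converge to the function $\mu(e)=d(e,\varsigma\pi e)$.
\item The scalar multiplications converge to a continuous action of $(\R,\cdot)$ on $E$, and $\mu(\lambda e)=|\lambda|\mu(e)$.
\item If $q_i\to q$ and $\varepsilon>0$, then $\pi_i^{-1}(q_i)\to\pi^{-1}(q)$ and $\pi_i^{-1}(B_\varepsilon(q_i))\to\pi^{-1}(B_\varepsilon(q))$. These sets carry the restricted distances and are pointed at $\varsigma_i(q_i)$ and $\varsigma(q)$.
\end{enumerate}
\end{thmb}

\begin{thmc}[Theorem \ref{main} and Proposition \ref{given}]
Let $\pi:E\to X$ be a limit of bundles of bounded rank. There is an integer $k$ such that each fiber $\pi^{-1}(x)$ is homeomorphic to $\R^k/G_x$, for some closed subgroup $G_x\leq O(k)$.
\end{thmc}

In \cite{Sol}, Theorem C is stated under the stronger hypothesis that only finitely many holonomy representations occur. For tangent bundles it is already quoted without that hypothesis in \cite[\S2.2]{SX}.

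The original proof first obtains $E$ as an abstract space, from Gromov's compactness theorem, and then recovers its structure piece by piece. The maps come from repeated uses of the Arzel\`a-Ascoli theorem. A diagonal argument with shrinking tubes shows that the limit of the fibers is the whole fiber of the limit. The fibers are then identified through a separate compactness theory for the holonomic spaces of \cite{Hol}. This involves a reduction to a single holonomy group, a set of limits of holonomies, and a group having the same orbits as that set. The account by Si and Xu \cite[\S2.2]{SX} follows the same route.

The proof below writes $E$ down. Choose an orthonormal basis in every fiber, with no regard for continuity. A path in the base then has a length $t$ and a parallel translation matrix $a\in O(k)$. For $x,y\in X$, let $\Gamma(x,y)$ consist of the limits of the pairs $(t,a)$ belonging to paths between fixed approximants of $x$ and $y$. Then $E$ is $X\times\R^k$ with the distance
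\[
d\big((x,u),(y,v)\big)=\min_{(t,a)\in\Gamma(x,y)}\sqrt{t^2+|au-v|^2},
\]
points at distance zero being identified. The four maps of Theorem B are the obvious maps of a product. The group of Theorem C is
\[
G_x=\{a\mid (0,a)\in\Gamma(x,x)\},
\]
which is a group because loops can be concatenated and reversed. Finally, the convergence is realized by maps $X\times\R^k\to E_i$ that are linear isometries on fibers. They commute exactly with the bundle operations, so one subsequence serves for everything. None of the tools listed in the previous paragraph enters this construction, and its only non-elementary ingredient is an ultrafilter. The Arzel\`a-Ascoli theorem appears afterwards, in \S\ref{prescribed}, for the routine treatment of a limit given in advance.

The distance formula for a single bundle is Sol\'orzano's \cite{Hol}, and is reproved below. The idea of describing the fibers by limits of holonomies of short loops is also his \cite{Sol}. Taking limits of metric spaces along an ultrafilter is due to van den Dries and Wilkie \cite{DW}; see Jansen \cite{Jan} for the passage from ultralimits to subsequences. Recording lengths and matrices between all pairs of points is close in spirit to the normed groupoids discussed by Buliga \cite{Bul}. The contribution here is the explicit model of the whole limit, with its fiberwise linear approximations, and the proof that results.

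Theorems D and E of \cite{Sol}, on the holonomy radius and on horizontal curves, also follow quickly from the formula. They are Corollary \ref{radius} and Theorem \ref{parallel}. The question of uniqueness of parallel translates is not treated.

\tableofcontents

\section{Background}

\subsection{Gromov-Hausdorff convergence}
A general reference is \cite[\S8.1]{BBI}. It is shown there that a complete limit of length spaces is a length space.

\begin{df}
Pointed metric spaces $(Y_i,y_i)$ \emph{converge} to $(Y,y)$ if there are maps $f_i:Y\to Y_i$, called \emph{approximations}, such that $d(f_iy,y_i)\to0$ and:
\begin{itemize}
\item[(GH1)] $d(f_iz,f_iz')\to d(z,z')$ uniformly on bounded subsets of $Y$;
\item[(GH2)] for each $R$ there is a bounded $K\subseteq Y$ with $\sup_{w\in B_R(y_i)}d(w,f_i(K))\to0$.
\end{itemize}
Once approximations are fixed, $z_i\to z$ means $d(z_i,f_iz)\to0$. Maps $h_i$ between two convergent sequences \emph{converge} to $h$ if $z_i\to z$ implies $h_i(z_i)\to h(z)$.
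\end{df}

Subsets converge as soon as their distance functions do.

\begin{lem}\label{subsets}
Let $Y$ be proper, and let points $c_i\in C_i\subseteq Y_i$ converge to $c\in C\subseteq Y$. If $d(f_iz,C_i)\to d(z,C)$ for every $z\in Y$, then $(C_i,c_i)$ converges to $(C,c)$.
\end{lem}

\begin{proof}
Distance functions are $1$-Lipschitz and bounded subsets of $Y$ have finite nets. By (GH1), the assumed convergence is therefore uniform on bounded sets. For $z\in C$ choose $f_i'z\in C_i$ within $d(f_iz,C_i)+1/i$ of $f_iz$. Then $f_i'$ satisfies (GH1), and $d(f_i'c,c_i)\to0$. A point $w\in C_i\cap B_R(c_i)$ is $o(1)$-close to some $f_iz$, with $z$ in a fixed bounded set. It follows that $z$ is $o(1)$-close to some $z'\in C$, and $w$ to $f_i'z'$. The errors are uniform in $w$, which gives (GH2).
\end{proof}

\subsection{Limits along an ultrafilter}
Fix a non-principal ultrafilter $\omega$ on $\N$. It assigns to each bounded sequence $z_i$ in a proper metric space one of its cluster points, $\ulim z_i$. This assignment commutes with continuous maps and with finite products. In particular, given finitely many bounded real sequences, there are arbitrarily large indices at which all of them are as close as desired to their $\omega$-limits.

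\subsection{Metrics of Sasaki-type}
Let $\pi:E\to M$ be a bundle with connection $\nabla$. Paths in manifolds are piecewise $C^1$ and defined on $[0,1]$. Length is denoted by $\ell$, and parallel translation along $\alpha|_{[0,s]}$ by $P^\alpha_s$.

\begin{df}
The \emph{metric of Sasaki-type} is the Riemannian metric on $E$ in which a path $\gamma$ lying over $\alpha=\pi\gamma$ has speed $\sqrt{|\dot\alpha|^2+|\nabla_s\gamma|^2}$.
\end{df}

\begin{proposition}[Sol\'orzano \cite{Hol}]\label{sasaki}
For $e,e'\in E$,
\[
d(e,e')=\inf_\alpha\sqrt{\ell(\alpha)^2+|P_1^\alpha e-e'|^2},
\]
where $\alpha$ runs over the paths from $\pi e$ to $\pi e'$.
\end{proposition}

\begin{proof}
The paths from $e$ to $e'$ over $\alpha$ are $\gamma(s)=P^\alpha_sw(s)$, where $w$ joins $e$ to $(P_1^\alpha)^{-1}e'$ within one fiber. Since $|\nabla_s\gamma|=|\dot w|$, the triangle inequality in $\R^2$ gives
\[
\ell(\gamma)=\int_0^1\sqrt{|\dot\alpha|^2+|\dot w|^2}\,ds\geq\sqrt{\ell(\alpha)^2+|P_1^\alpha e-e'|^2}.
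\]
Equality holds when $w$ runs along the straight segment with speed proportional to $|\dot\alpha|$, or with constant speed if $\alpha$ is constant.
\end{proof}

\section{Convergence of transport systems}

Proposition \ref{sasaki} uses only the length of a path and its parallel translation. Such data make sense over any metric space, and they pass to limits.

\subsection{Transport systems and their total spaces}

\begin{df}
A \emph{transport system} of rank $k$ on a metric space $X$ is a family of sets $\Gamma(x,y)\subseteq[0,\infty)\times O(k)$, for $x,y\in X$, with two properties.
\begin{itemize}
\item[(T1)] $(0,I)\in\Gamma(x,x)$. If $(t,a)\in\Gamma(x,y)$ and $(s,b)\in\Gamma(y,z)$, then $(t,a^{-1})\in\Gamma(y,x)$ and $(t+s,ba)\in\Gamma(x,z)$.
\item[(T2)] Every $(t,a)\in\Gamma(x,y)$ has $t\geq d(x,y)$, and equality holds for some pair. One such pair is fixed and written $(d(x,y),a_{xy})$.
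\end{itemize}
The system is \emph{closed} if every $\Gamma(x,y)$ is a closed set.
\end{df}

Given a transport system, define on $X\times\R^k$
\begin{equation}\label{formula}
d_\Gamma\big((x,u),(y,v)\big)=\inf_{(t,a)\in\Gamma(x,y)}\sqrt{t^2+|au-v|^2}.
\end{equation}
This is a semi-metric, by (T1), the inequality $|bau-w|\leq|au-v|+|bv-w|$, and the triangle inequality in $\R^2$. Identifying points at distance zero produces a metric space $E_\Gamma$, whose points are written $[x,u]$.

\begin{exa}\label{bundle}
Let $E$ be a bundle of rank $k$ over $M$. An arbitrary choice of an orthonormal basis in each fiber identifies $E$ with $M\times\R^k$ as a set. Let $\Gamma(x,y)$ consist of the pairs $(\ell(\alpha),P^\alpha_1)$, for all paths $\alpha$ from $x$ to $y$. Constant, reversed and concatenated paths give (T1), and minimal geodesics give (T2). By Proposition \ref{sasaki}, $E=E_\Gamma$.
\end{exa}

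The next lemma thus applies both to bundles and to their future limits.

\begin{lem}\label{basic}
The operations
\[
\pi[x,u]=x,\qquad\varsigma(x)=[x,0],\qquad\mu[x,u]=|u|,\qquad\lambda[x,u]=[x,\lambda u]
\]
are well defined on $E_\Gamma$, and:
\begin{itemize}
\item[(a)] $\pi$, $\mu$ and the maps $u\mapsto[x,u]$ are $1$-Lipschitz;
\item[(b)] $d([x,u],[y,a_{xy}u])=d(x,y)$;
\item[(c)] $d(e,\varsigma y)^2=d(\pi e,y)^2+\mu(e)^2$;
\item[(d)] $d(\lambda e,\lambda'e')\leq\max\{1,|\lambda|\}\,d(e,e')+|\lambda-\lambda'|\,\mu(e')$.
\end{itemize}
\end{lem}

\begin{proof}
Work with representatives in \eqref{formula}. For (a), use respectively $t\geq d(x,y)$, the inequality $|au-v|\geq\big||u|-|v|\big|$, and the pair $(0,I)$. In (b) and (c) the infimum is attained at $(d(x,y),a_{xy})$. Multiplying both $u$ and $v$ by $\lambda$ multiplies \eqref{formula} by at most $\max\{1,|\lambda|\}$, and together with (a) this gives (d). The estimates (a) and (d) show that the operations descend to $E_\Gamma$.
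\end{proof}

By (a) and (b), $\pi$ maps each ball onto the ball of the same radius; that is, $\pi$ is a submetry. For the same reason
\begin{equation}\label{equi}
d\big(e,\pi^{-1}(A)\big)=d(\pi e,A)\qquad\text{for all }e\in E_\Gamma,\ A\subseteq X,
\end{equation}
so its fibers are equidistant. By (c), $\varsigma$ is an isometric embedding and $\mu(e)=d(e,\varsigma\pi e)$. By (d), scalar multiplication is continuous. Hence the four operations have all the properties that Theorem B asks of the limit maps.

\begin{proposition}\label{fibers}
Let $\Gamma$ be a closed transport system on a proper space $X$. Then $E_\Gamma$ is proper. For each $x\in X$,
\[
G_x=\{a\in O(k)\mid(0,a)\in\Gamma(x,x)\}
\]
is a closed subgroup, and $u\mapsto[x,u]$ induces a homeomorphism $\R^k/G_x\to\pi^{-1}(x)$.
\end{proposition}

\begin{proof}
Let $[x_n,u_n]$ be a bounded sequence. By (a), $x_n$ and $u_n$ are bounded, so along a subsequence $x_n\to x$ and $a_{x_nx}u_n\to u$. By (b) and (a), $[x_n,u_n]\to[x,u]$. Thus $E_\Gamma$ is proper.

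The set $G_x$ is a group by (T1), and it is closed because $\Gamma(x,x)$ is. The infimum in \eqref{formula} is attained, since minimizing sequences are bounded. Therefore $[x,u]=[x,v]$ if and only if $v\in G_xu$, and the induced map is a continuous bijection. It preserves norms, so it maps the compact set $\{|u|\leq R\}/G_x$ homeomorphically onto $\pi^{-1}(x)\cap\{\mu\leq R\}$ for every $R$. Hence its inverse is continuous.
\end{proof}

\subsection{The limit system}

\begin{theorem}\label{limit}
Let $(X_i,p_i)$ converge to a proper space $(X,p)$ with approximations $f_i$, and let $\Gamma_i$ be transport systems of rank $k$ on the $X_i$. There exist a closed transport system $\Gamma$ on $X$ and, along a subsequence, maps
\[
\Psi_i:X\times\R^k\to X_i\times\R^k,\qquad\Psi_i(x,u)=(\psi_ix,\,b_i(x)u),\qquad b_i(x)\in O(k),
\]
such that
\begin{equation}\label{uniform}
d(\psi_ix,f_ix)\to0\qquad\text{and}\qquad d_{\Gamma_i}(\Psi_i\xi,\Psi_i\eta)\to d_\Gamma(\xi,\eta),
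\end{equation}
uniformly on bounded subsets of $X$ and of $X\times\R^k$ respectively.
\end{theorem}

\begin{proof}
Let $\Gamma(x,y)$ be the set of $\omega$-limits of bounded sequences $(t_i,a_i)\in\Gamma_i(f_ix,f_iy)$. Property (T1) is inherited term by term. So is (T2), because $d(f_ix,f_iy)\to d(x,y)$. The set $\Gamma(x,y)$ is closed, being the zero set of the $1$-Lipschitz function $z\mapsto\ulim d\big(z,\Gamma_i(f_ix,f_iy)\big)$ on $[0,\infty)\times O(k)$.

Put $F_i(x,u)=(f_ix,u)$. The first claim is that, for $\xi=(x,u)$ and $\eta=(y,v)$,
\begin{equation}\label{pointwise}
\ulim d_{\Gamma_i}(F_i\xi,F_i\eta)=d_\Gamma(\xi,\eta).
\end{equation}
The terms on the left are at most $d(f_ix,f_iy)+|u|+|v|$, hence bounded. Any pairs $(t_i,a_i)\in\Gamma_i(f_ix,f_iy)$ satisfy
\[
d_{\Gamma_i}(F_i\xi,F_i\eta)\leq\sqrt{t_i^2+|a_iu-v|^2},
\]
and taking $\omega$-limits of bounded sequences of pairs gives $\leq$ in \eqref{pointwise}. Now choose pairs for which equality holds up to $1/i$. They form a bounded sequence, and its $\omega$-limit is an element of $\Gamma(x,y)$ that gives $\geq$.

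It remains to make \eqref{pointwise} uniform. This is done by first moving every vector to a fiber over a finite net. Let $D_n=\{u\in\R^k:|u|\leq n\}$, and choose finite $1/n$-nets $S_n\subseteq B_n(p)$ and $U_n\subseteq D_n$. By \eqref{pointwise} there are indices $i_1<i_2<\cdots$ such that, for $i=i_n$,
\[
\big|d_{\Gamma_i}(F_i\xi,F_i\eta)-d_\Gamma(\xi,\eta)\big|\leq1/n
\]
for all $\xi,\eta$ in the finite set $S_n\times U_n$. By Lemma \ref{basic}(a), the same holds on $S_n\times D_n$ with $5/n$ in place of $1/n$. For $x\in X$ let $s=s_n(x)$ be a nearest point of $S_n$, and set
\[
r_n(x,u)=(s,a_{xs}u),\qquad\Psi_{i_n}=F_{i_n}\circ r_n,\qquad\psi_{i_n}=f_{i_n}\circ s_n.
\]
The map $r_n$ sends $B_n(p)\times D_n$ into $S_n\times D_n$. By Lemma \ref{basic}(b), it moves each of these points a $d_\Gamma$-distance of at most $1/n$. Consequently, for $i=i_n$,
\[
\big|d_{\Gamma_i}(\Psi_i\xi,\Psi_i\eta)-d_\Gamma(\xi,\eta)\big|\leq7/n\qquad\text{for all }\xi,\eta\in B_n(p)\times D_n.
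\]
This is the second half of \eqref{uniform}. The first half follows from (GH1), since $d(s_nx,x)\leq1/n$ on $B_n(p)$.
\end{proof}

\section{Gromov-Hausdorff convergence of the total spaces}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $E_i$ be bundles of bounded rank over manifolds $(X_i,p_i)$ that converge to $(X,p)$. A subsequence of the $E_i$ converges to the proper space $(E_\Gamma,\varsigma p)$, for some closed transport system $\Gamma$ on $X$. The conclusions of Theorems B and C hold for it, with the operations of Lemma \ref{basic} and the groups of Proposition \ref{fibers}.
\end{theorem}

Theorem A follows, since every sequence in a precompact family of bases has a convergent subsequence.

\begin{proof}
Pass to a subsequence of constant rank $k$. Write $E_i=X_i\times\R^k$ as in Example \ref{bundle}, and apply Theorem \ref{limit}. Proposition \ref{fibers} shows that $E_\Gamma$ is proper and has the fibers required by Theorem C. The properties of its operations were noted after Lemma \ref{basic}. Only the assertions about convergence remain.

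\emph{The spaces.} Define $g_i:E_\Gamma\to E_i$ by applying $\Psi_i$ to a fixed representative of each point. By Lemma \ref{basic}(c), the bounded subsets of $E_\Gamma$ correspond to those of $X\times\R^k$. So \eqref{uniform} gives (GH1). It also shows that $d(g_i[x,u],\Psi_i(x,u))\to0$ uniformly for bounded $(x,u)$, so the choice of representatives does not matter. For the base points, $d(g_i\varsigma p,\varsigma_ip_i)=d(\psi_ip,p_i)\to0$.

To check (GH2), let $e\in B_R(\varsigma_ip_i)$. Then $\mu_i(e)<R$ and $\pi_ie\in B_R(p_i)$. Hence $\pi_ie$ is $o(1)$-close to some $\psi_ix$, uniformly in $e$, with $x$ in a fixed bounded set. By Lemma \ref{basic}(b), $e$ is equally close to a vector of the same norm over $\psi_ix$. That vector is $\Psi_i(x,u)$ for some $u$ with $|u|<R$.

\emph{The maps.} The form of $\Psi_i$ gives the exact identities
\begin{align*}
\pi_i\Psi_i(x,u)&=\psi_ix,&\varsigma_i\psi_ix&=\Psi_i(x,0),\\
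\mu_i\Psi_i(x,u)&=|u|,&\lambda\Psi_i(x,u)&=\Psi_i(x,\lambda u).
\end{align*}
Suppose that $e_i\to[x,u]$, $x_i\to x$ and $\lambda_i\to\lambda$. The first two conditions mean that $d(e_i,\Psi_i(x,u))\to0$ and $d(x_i,\psi_ix)\to0$. The identities and Lemma \ref{basic}, applied in $E_i$, then yield
\[
\pi_ie_i\to x,\qquad\varsigma_ix_i\to[x,0],\qquad\mu_ie_i\to|u|,\qquad\lambda_ie_i\to[x,\lambda u].
\]

\emph{The fibers and tubes.} Let $q_i\to q$. Put $A=B_\varepsilon(q)$ if $\varepsilon>0$ and $A=\{q\}$ if $\varepsilon=0$, and define $A_i$ in the same way from $q_i$. In a length space, $d(\cdot,A)=\max\{0,d(\cdot,q)-\varepsilon\}$. By \eqref{equi}, for every $e\in E_\Gamma$,
\begin{align*}
d\big(g_ie,\pi_i^{-1}(A_i)\big)&=\max\{0,d(\pi_ig_ie,q_i)-\varepsilon\}\\
&\longrightarrow\max\{0,d(\pi e,q)-\varepsilon\}=d\big(e,\pi^{-1}(A)\big).
\end{align*}
Lemma \ref{subsets} now gives $\pi_i^{-1}(A_i)\to\pi^{-1}(A)$.
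\end{proof}

\begin{rem}
The group $G_x$ consists of the $\omega$-limits of holonomies of loops at $f_ix$ whose lengths tend to zero along $\omega$. It is the counterpart of the set $G_0$ of \cite{Sol}, and of the set $H_{0,x}$ of \cite{SX}. Here it is automatically a group, because all limits are taken along the same ultrafilter. The \emph{wane group} of \cite{Sol} is $\{a\in O(k)\mid[x,au]=[x,u]\text{ for all }u\}$. This is the largest subgroup of $O(k)$ with the same orbits as $G_x$, so the two groups define the same quotient of $\R^k$.
\end{rem}

\subsection{Limits given in advance}\label{prescribed}
Theorems B and C are worded for a limit that is already given, and Theorem B does not repeat the bound on the rank. Both points are settled by the standard Arzel\`a-Ascoli theorem, in the following form (see \cite[Appendix]{GP} and \cite[\S10.1.3]{Pet}).

\begin{quote}
Let $Y_i\to Y$ and $Z_i\to Z$ be convergent pointed sequences with proper limits. Let $h_i:Y_i\to Z_i$ preserve base points. Suppose that, for each $R$, they are Lipschitz on the $R$-ball about the base point with a constant independent of $i$. Then a subsequence of the $h_i$ converges to a continuous map.
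\end{quote}

Indeed, one makes $h_if_iz$ converge for all $z$ in a countable dense subset of $Y$, and extends by the Lipschitz bound.

\begin{proposition}\label{given}
Let $X_i\to X$, and let bundles $E_i$ over the $X_i$ converge to a proper space $E$, all with given approximations.
\begin{enumerate}
\item If the ranks are bounded, then along a subsequence there is an isometry $J:E_\Gamma\to E$ such that $e_i\to e$ if and only if $e_i\to Je$. In particular, Theorems B and C hold for $E$, and any given limit of the $\pi_i$ equals $\pi J^{-1}$.
\item Theorem B holds for $E$ also when the ranks are unbounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Along the subsequence of Theorem \ref{main}, the $E_i$ have the two limits $E_\Gamma$ and $E$. The identity maps of the $E_i$ subconverge to maps $E_\Gamma\to E$ and $E\to E_\Gamma$. These preserve distances and are inverse to each other.

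(2) The constants in Lemma \ref{basic} do not depend on the rank, so the four operations subconverge. The identities in items (2)--(4) of Theorem B pass to the limit, and so does the Lipschitz bound on $\pi_i$. Given $e_i\to e$ and $y_i\to y$, Lemma \ref{basic}(b) provides $e_i'$ over $y_i$ with $d(e_i,e_i')=d(\pi_ie_i,y_i)$. This bounded sequence subconverges to a point $e'$ over $y$ with $d(e,e')=d(\pi e,y)$. So $\pi$ is a submetry satisfying \eqref{equi}. The argument for fibers and tubes in Theorem \ref{main} now applies unchanged.
\end{proof}

\subsection{Two extreme cases}
A bundle has \emph{holonomy radius} at least $c$ if, in every fiber, the restricted distance is Euclidean on the vectors of norm less than $c$ \cite{Hol}.

\begin{cor}[{\cite[Theorem D]{Sol}}]\label{radius}
Suppose that the bundles in Theorem \ref{main} have holonomy radius at least $c>0$. Then each limit fiber is a vector space: the map $u\mapsto[x,u]$ is a homeomorphism $\R^k\to\pi^{-1}(x)$ that respects norms and scalar multiplication.
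\end{cor}

\begin{proof}
For $a\in G_x$ and $|u|<c$, equation \eqref{pointwise} gives $|au-u|=d([x,u],[x,au])=0$. Hence $G_x$ is trivial.
\end{proof}

\begin{exa}[cf.\ \cite{Sol}]
Let $(M^k,g)$ be compact with holonomy group $H$ at $m$, and let $E_i$ be the tangent bundle of $(M,i^{-2}g)$. The limit of the bases is a point $p$; take $f_ip=m$. In rescaled frames the parallel translation matrices do not depend on $i$, while lengths are divided by $i$. Thus
\[
\{0\}\times\overline H\subseteq\Gamma(p,p)\subseteq[0,\infty)\times\overline H.
\]
Formula \eqref{formula} becomes $\min_{a\in\overline H}|au-v|$, and the limit is the metric quotient $\R^k/\overline H$.
\end{exa}

\section{Parallelism in the limit}

Let $\Gamma$ be a closed transport system on a proper space $X$. Following \cite{Sol}, a rectifiable curve $\gamma$ in $E_\Gamma$ is called \emph{horizontal} if $\ell(\gamma)=\ell(\pi\gamma)$. The inequality $\ell(\gamma)\geq\ell(\pi\gamma)$ holds for every curve, since $\pi$ is $1$-Lipschitz.

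\begin{theorem}[{\cite[Theorem E]{Sol}}]\label{parallel}
A rectifiable curve $\alpha$ in $X$ has a horizontal lift starting at any given point $e$ over its initial point. If $\gamma$ is horizontal, then $\mu\gamma$ is constant and $\lambda\gamma$ is horizontal for every $\lambda\in\R$.
\end{theorem}

\begin{proof}
It suffices to lift a curve $\alpha:[0,L]\to X$ parametrized by arc length, with $L>0$. For each $n$, Lemma \ref{basic}(b) gives points $e=e_0,e_1,\dots,e_n$ over the points $\alpha(jL/n)$, with $d(e_{j-1},e_j)\leq L/n$. The step function $\gamma_n(s)=e_{\lfloor ns/L\rfloor}$ stays within $L$ of $e$, and
\[
d(\gamma_n(s),\gamma_n(s'))\leq|s-s'|+L/n.
\]
So $\gamma(s)=\ulim\gamma_n(s)$ is a $1$-Lipschitz lift of $\alpha$ starting at $e$. Its length is at most $L$, so it is horizontal.

Now let $\gamma$ be any horizontal curve, of length $L$. Take a partition $s_0<\dots<s_m$ of its domain and write $\gamma(s_j)=[x_j,u_j]$. Let $(t_j,a_j)\in\Gamma(x_{j-1},x_j)$ attain the distance \eqref{formula} between consecutive points. Put $w_j=|a_ju_{j-1}-u_j|$, $T=\sum t_j$ and $W=\sum w_j$. Then
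\[
\sum d(x_{j-1},x_j)\leq T\leq\sqrt{T^2+W^2}\leq\sum\sqrt{t_j^2+w_j^2}\leq L.
\]
As the mesh tends to zero, the left side tends to $\ell(\pi\gamma)=L$, and therefore $W\to0$. On the other hand,
\[
\sum\big|\mu\gamma(s_j)-\mu\gamma(s_{j-1})\big|\leq W,\qquad
\sum d\big(\lambda\gamma(s_{j-1}),\lambda\gamma(s_j)\big)\leq T+|\lambda|W.
\]
Hence $\mu\gamma$ has zero variation, and $\ell(\lambda\gamma)\leq L$. Since $\lambda\gamma$ lies over $\pi\gamma$, it is horizontal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bul} M.~Buliga, \emph{Introduction to metric spaces with dilations}, arXiv:1007.2362 (2010).

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{DW} L.~van den Dries and A.~J.~Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

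\bibitem{Gro} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 2007.

\bibitem{GP} K.~Grove and P.~Petersen, \emph{Manifolds near the boundary of existence}, J. Differential Geom. \textbf{33} (1991), 379--394.

\bibitem{Jan} D.~Jansen, \emph{Notes on pointed Gromov-Hausdorff convergence}, arXiv:1703.09595 (2017).

\bibitem{Pet} P.~Petersen, \emph{Riemannian Geometry}, second edition, Graduate Texts in Mathematics 171, Springer, 2006.

\bibitem{QT} C.~Qian and W.~Tuschmann, \emph{Singular limits of frame bundles of noncollapsing positively curved manifolds}, arXiv:2610.35146 (2026).

\bibitem{Sas} S.~Sasaki, \emph{On the differential geometry of tangent bundles of Riemannian manifolds}, T\^ohoku Math. J. (2) \textbf{10} (1958), 338--354.

\bibitem{SX} C.~Si and S.~Xu, \emph{Gromov-Hausdorff limit of orthonormal frame bundles of non-collapsed manifolds with bounded Ricci curvature}, arXiv:2604.26399 (2026).

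\bibitem{Hol} P.~Sol\'orzano, \emph{Holonomic spaces}, arXiv:1004.1609 (2010).

\bibitem{Sol} P.~Sol\'orzano, \emph{Convergence of vector bundles with metrics of Sasaki-type}, arXiv:1011.0513 (2010).

\end{thebibliography}

\end{document}
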